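# A power-law lifetime for the water-bag quasi-equilibrium of one-dimensional self-gravitating systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ equal gravitating sheets drawn independently from the stationary water-bag distribution and moving under the exact, unsmoothed force. We prove that, with probability tending to one, their distribution and field stay within $\sqrt{(1+t)/N}$ of those of the water-bag until $t=N^{1/6}$ crossing times, both up to powers of $\log N$. During this time every sheet keeps its energy and follows its integrable mean-field orbit, with errors that vanish as $N\to\infty$. Earlier rigorous estimates for this model stop at times of order $\log N$.

## I. Introduction

A system of many gravitating bodies can be described by the orbits of its members or by a coarse-grained distribution. On a fixed time interval and for large $N$, the distribution is expected to obey the collisionless Boltzmann–Poisson equations. These have many stationary solutions besides the thermal one. Such a solution is a *quasi-equilibrium* if the $N$-body system stays near it for a long time. The sheet model is the simplest gravitating system in which one can ask how long.

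Tsuchiya, Konishi and Gouda [1] found in simulations with $N\le512$ that the water-bag becomes a quasi-equilibrium as $N$ grows. They suggested that the system then approaches an integrable one. Later simulations gave relaxation times roughly proportional to $N$ [2,3], as does the formal Balescu–Lenard theory [4]. Harmonic profiles appear to relax more slowly still [5]. None of these time scales has been proved.

The proved time scales are much shorter. Trocheris [6] and Hauray [7] established the mean-field limit for sheets. Hauray's error bound grows exponentially in time, so it reaches $t\sim\log N$. Han-Kwan and Nguyen [8] showed that this cannot be improved near unstable equilibria. Caglioti and Rousset [9] reached powers of $N$, such as $N^{1/8}$, for smooth interactions near stable homogeneous states. Recent results of Duerinckx and Jabin [10] allow more singular forces, on fixed time intervals. We know of no published bound beyond $\log N$ for the self-gravitating water-bag. Here the force is discontinuous, the state is inhomogeneous and discontinuous, and its edge has undamped oscillations which resonate with orbits in the interior.

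In this paper we prove that the water-bag lasts at least $N^{1/6}/(\log N)^C$ crossing times. We also prove near-integrability on this time scale, simultaneously for all $N$ sheets.

We compare the sheets with a continuous bag of tracers moving in a slightly smoothed copy of their field. Matching particles to a continuum in the uniform transport distance, and averaging a singular force in time, are ideas used by Hauray and Jabin [11] on finite time intervals. The description of a gravitating water-bag by its contour goes back to Hohl and Feix [12], and undamped oscillations of slabs are studied in [13]. We combine these ideas with three estimates:

- a matching that is much finer in energy than in phase, and so survives orbital shear;
- a cancellation in the crossings of sheets, which keeps the matching intact;
- a bound on resonant forcing which loses no power of the time.

Section II introduces the model and the initial condition. Section III derives the estimates, and Sec. IV states and proves the theorem. Section V gives the conclusions.

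## II. Description of the model

We set the total mass and $2\pi G$ equal to one. For a measure $\nu$ on the plane of points $z=(x,v)$, let $\rho[\nu]$ be its $x$-marginal. Its field is $E[\nu]=-\operatorname{sgn}*\rho[\nu]$, with $\operatorname{sgn}0=0$. The sheets obey
$$\dot x_j=v_j,\qquad \dot v_j=E[\mu_t](x_j),\qquad \mu_t=\frac1N\sum_{j=1}^N\delta_{z_j(t)}. \tag{1}$$
Solutions are understood in integrated form. They exist for all initial data [7], and we do not need uniqueness.

After a choice of the unit of length, the stationary water-bag is
$$f_*=\eta1_D,\qquad \eta=\tfrac38,\qquad D=\{\varepsilon\le\tfrac12\},\qquad \varepsilon=\tfrac12v^2+\Phi(x),$$
where $\Phi(0)=\Phi'(0)=0$ and
$$\Phi''=\tfrac32u,\qquad u=(1-2\Phi)_+^{1/2}.$$
Its density is $\rho_*=2\eta u$, supported on an interval $[-x_*,x_*]$. One integration gives $\Phi'^2=1-u^3$. Hence the mass is one, $|\Phi'|\le1$, and $E[f_*]=-\Phi'$. We write $S_t$ for the flow of $\ddot x=-\Phi'(x)$ and call it the free flow. We work throughout in $\{\varepsilon\le1\}$.

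**Coordinates.** Put $y=\operatorname{sgn}(x)\sqrt{2\Phi(x)}$. Then $dy/dx=k(y^2)$, where
$$k(s)^2=\frac{1-(1-s)_+^{3/2}}{s}=\frac32\int_0^1(1-\lambda s)_+^{1/2}\,d\lambda .$$
The function $k$ is positive, of class $C^{1,1/2}$, and smooth near $0$, and $k'<0$. Write $y=-r\cos\vartheta$ and $v=r\sin\vartheta$. Then $\varepsilon=r^2/2$, and the free flow is $\dot\vartheta=k(r^2\cos^2\vartheta)$. Its period
$$P(\varepsilon)=\int_0^{2\pi}\frac{d\vartheta}{k(2\varepsilon\cos^2\vartheta)}$$
is $C^1$, with $P'>0$ on $[0,1]$. Set $\Omega=2\pi/P$ and
$$\zeta=r\exp\Big(i\Omega(\varepsilon)\int_0^\vartheta\frac{d\vartheta'}{k(2\varepsilon\cos^2\vartheta')}\Big).$$
This is a $C^{1,1/2}$ change of variables. That includes the origin, where $\zeta-re^{i\vartheta}$ is $r^3$ times a smooth function of $(r,\vartheta)$. The free flow becomes $\dot\zeta=i\Omega(\varepsilon)\zeta$.

Near $\partial D$ we also use the $C^2$ coordinates $(\tau,\varepsilon)$, where
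$$\tau=\int_0^\vartheta\frac{d\vartheta'}{k(\cos^2\vartheta')}\in\mathbb R/2L\mathbb Z,\qquad 2L=P(\tfrac12).$$
Under the free flow $\dot\tau=\gamma:=k(2\varepsilon\cos^2\vartheta)/k(\cos^2\vartheta)$. The function $\gamma$ is $C^{1,1/2}$ and equals $1$ on $\partial D$. Thus
$$dx\,dv=\frac{d\tau\,d\varepsilon}{\gamma},\quad \frac{\partial x}{\partial\tau}=\frac v\gamma,\quad \gamma-1=O(|\varepsilon-\tfrac12|),\quad \partial_\tau\gamma=O(|\varepsilon-\tfrac12|^{1/2}). \tag{2}$$
We write $(X_*(\tau),U(\tau))$ for the point of $\partial D$ with coordinate $\tau$. Here $X_*$ is even, $U=X_*'$ is odd, and $U=u(X_*)>0$ on $(0,L)$. The critical points $0$ and $L$ of $X_*$ are nondegenerate.

**Parameters.** Let $\Lambda=(\log N)^p$, where $p\ge2$ is a large constant, and fix a time $1\le T\le N^{1/6}\Lambda^{-2}$. Put
$$w_0=\sqrt{T/N}\,\log N,\qquad w=w_0\log N,\qquad H=\Lambda^2\sqrt T\,w,\qquad M=\Lambda T .$$
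We shall repeatedly use the consequences
$$wT^{5/2}\le\Lambda^{-5},\qquad \Lambda^2w\le H\le\Lambda^{-3}T^{-2}. \tag{3}$$
The notation $a\lesssim b$, or $a=O(b)$, means $|a|\le Cb$. The notation $a\preceq b$ means $|a|\le(\log N)^Cb$. The constants $C$ do not depend on $N$, $T$ or $p$. We take $p$ large compared with the finitely many such constants, and then $N$ large.

**Initial condition.** We draw $N$ points independently from $f_*$ and subtract their mean $z_c$, which is a Galilean change of frame. By conservation of momentum, $\int z\,d\mu_t=0$ for all $t$.

**Lemma 1.** *With probability at least $1-N^{-10}$, we have $|z_c|\lesssim w_0$, and $\mu_0$ can be coupled to a probability density $(1+g)\eta1_{D-z_c}$, with $|g|\lesssim w_0$, so that all coupled points $z,Z$ satisfy*
$$|z-Z|\lesssim w_0,\qquad |\varepsilon(z)-\varepsilon(Z)|\lesssim w_0/T. \tag{4}$$

*Proof.* We use the Leighton–Shor theorem in the form proved by García Trillos and Slepčev [14]. Suppose a probability density on the unit square lies between $1/\lambda$ and $\lambda$. Then it can be coupled to the empirical measure of $n$ independent samples with all displacements at most $C(\log n)^{3/4}n^{-1/2}$, outside an event of probability $C\exp(-(\log n)^{3/2}/C)$. The constant $C$ depends only on $\lambda$.

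Cut $D$ into $m=\lceil T\rceil$ shells $(l-1)/m\le2\varepsilon\le l/m$. Each has probability of order $1/m$. By Chernoff's bound, each contains its expected number of points times $1+g_l$, with $|g_l|\le w_0$, outside an event of probability $e^{-c\log^2N}$. This defines $g$. Given the assignment of points to shells, they are independent and uniform in each shell.

For $l\ge2$, the coordinates $(\vartheta/2\pi,\,2m\varepsilon-l+1)$ map the shell onto the unit square, with density bounded above and below. The theorem gives displacements $O(w_0)$ in $\vartheta$ and $O(w_0/T)$ in $\varepsilon$. Since $r\ge m^{-1/2}$, this implies (4).

For $l=1$, the coordinates $\sqrt m\,(y,v)$ map the shell onto the unit disc, which is bi-Lipschitz equivalent to the square. The displacements in $z$ are then $O(w_0/\sqrt T)$. Since $r\le m^{-1/2}$, we again obtain (4).

Hoeffding's inequality bounds $z_c$ outside an event of probability $e^{-c\log^2N}$. Translating both measures by $-z_c$ changes the energy differences by $O(w_0^2)=O(w_0/T)$. ∎

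## III. Analyses

The rest of the argument is deterministic. We fix initial data with the properties in Lemma 1, and any solution of (1).

Let $\varphi$ be a smooth even probability density supported in $[-w,w]$, with $\varphi\lesssim1/w$. A *tracer* is a point moving in the field $\tilde E=\varphi*E[\mu_t]$. Tracers do not act on the sheets. Their flow preserves area and carries $D-z_c$ to a domain $D_t$. We put $f_t=\eta1_{D_t}$.

Each coupled pair evolves into a sheet $z(t)=(x,v)$ and a tracer $Z(t)=(X,V)$. We write $q=x-X$, and $\langle\cdot\rangle$ for the average over the coupling. The law $\nu_t$ of $Z(t)$ satisfies $|\nu_t-f_t|\le wf_t$. In particular its density is at most one.

Initially the edge $\partial D_t$ is a graph $\varepsilon=\frac12+h(\tau,t)$, with $|h|+|h'|\lesssim w_0$. A prime on $h$ means $\partial_\tau$. We label the edge tracers by their initial coordinate $\tau=\alpha$, and use a subscript $\alpha$ for derivatives in this label.

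Throughout this section we assume that, on an interval $[0,t_*]\subset[0,T]$,
$$|z(t)-Z(t)|\le w\quad\text{for all coupled pairs}, \tag{B1}$$
$$|\tau_\alpha-1|\le\tfrac12,\qquad|\varepsilon_\alpha|\le1/T\quad\text{on the edge}, \tag{B2}$$
$$\|h\|_2\le\Lambda w,\qquad\|h'\|_2\le\Lambda^2Tw. \tag{B3}$$
By (B2) the edge remains a graph, with $|h'|\le2/T$. We shall improve each assumption.

The inequality $\|h\|_\infty^2\lesssim\|h\|_2^2+\|h\|_2\|h'\|_2$ gives $|h|\le H$. Thus $\nu_t$ has bounded support and bounded spatial density, and (B1) gives
$$E[\mu_t]-E[f_t]=O(w),\qquad E[f_t]+\Phi'=O(\|h\|_2). \tag{5}$$
Since $E[f_t]$ is Lipschitz, it follows that
$$b:=\tilde E-E[f_t]=O(w),\qquad F:=\tilde E+\Phi'=O(\Lambda w).$$
Call a path $Y(t)$ *admissible* if $|Y|+|\dot Y|\lesssim1$ and $|\ddot Y+\Phi'(Y)|\lesssim\Lambda w$. The paths of sheets and of tracers in $D_t$ are admissible. So is $X+\lambda q$, for a coupled pair and $0\le\lambda\le1$.

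### A. Crossings of sheets

The discreteness contribution to $\partial_xF$ need not be small at a given instant. We show that along an orbit it is small up to a time derivative. Put
$$R=\varphi*\rho[f_t]-\rho_*.$$

**Lemma 2.** *Along any admissible path $Y$, for almost every $t$,*
$$(E[\mu_t]-\tilde E)(Y)=\dot A_0+B_0,\qquad |A_0|+|B_0|\preceq\Lambda w^2, \tag{6}$$
$$\partial_xF(t,Y)=\dot A_1+B_1-2R(t,Y),\qquad |A_1|+|B_1|\preceq\Lambda w, \tag{7}$$
*where $A_0,A_1$ are Lipschitz functions of time.*

*Proof.* Suppose that for each coupled pair we have a Lipschitz function $K(t,\xi)$, of class $C^1$ off $\xi=0$ and vanishing for $|\xi|>2w$, with
$$|K|+|\partial_tK|\lesssim w,\qquad|\partial_\xi K|\lesssim1 .$$
Evaluate it at $\xi=Y-x$, and put $\kappa(s)=s/(s^2+w^2)$. For almost every $t$,
$$\partial_\xi K=\frac d{dt}\big[K\kappa(\dot\xi)\big]-\partial_tK\,\kappa(\dot\xi)-K\kappa'(\dot\xi)\ddot\xi+\frac{w^2}{\dot\xi^2+w^2}\,\partial_\xi K .$$
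Zeros of $\xi$ with $\dot\xi\ne0$ are isolated. Where $\dot\xi=0$, the identity holds whatever value is assigned to $\partial_\xi K$.

Both $Y$ and $x$ are admissible, so $|\ddot\xi|\lesssim\Lambda w$ when $|\xi|\le2w$. By (B1), the bracket and each of the last three terms are therefore bounded by
$$C\,1_{|Y-X|\le3w}\,\frac{\Lambda w}{|\dot Y-V|+w}.$$
Since $\nu_t\le1$ has bounded support, the average of this bound is $O(\Lambda w^2\log(1/w))$. Hence $\langle\partial_\xi K\rangle=\dot A+B$ with $|A|+|B|\preceq\Lambda w^2$.

The choice $K=\varphi*|\cdot|-|\cdot|$ gives (6). The choice $K=w\int_{\xi+q(t)}^{\xi}\varphi$ is allowed because $|q|,|\dot q|\le w$. For this choice,
$$\langle\partial_\xi K\rangle=w\,(\varphi*\rho[\mu_t-\nu_t])(Y).$$
Since $\partial_xF=-2\varphi*\rho[\mu_t-\nu_t]-2R+O(w)$, we obtain (7). ∎

**Lemma 3.** *The following bounds hold.*

1. $|R|+|\rho[f_t]-\rho_*|\lesssim\sqrt H$.
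2. $\int_0^{t_*}|R(t,Y(t))|\,dt\preceq TH$ *for every admissible $Y$.*
3. *The function $vR$, restricted to the edge, has $L^2(d\tau)$ norm $O(\Lambda w)$.*

*Proof.* Fix $x$. Suppose that the points of $D_t\triangle D$ with abscissa within $w$ of $x$ satisfy $|\varepsilon-\frac12|\le c$. Since $|\Phi'|\le1$, the numbers $\rho_*(x)$, $\rho[f_t](x)$ and $\varphi*\rho[f_t](x)$ all lie between $2\eta u_-$ and $2\eta u_+$, where
$$u_\pm=\big(1-2\Phi(x)\pm2(c+w)\big)_+^{1/2}.$$
Taking $c=H$ bounds their differences by $CH(|1-2\Phi(x)|+H)^{-1/2}$. This proves the first assertion.

An admissible path has bounded speed, and its acceleration is bounded away from zero near $\pm x_*$. In a unit time interval it therefore spends a time $O(\sqrt s)$ in $\{|1-2\Phi|\le s\}$. Summing over dyadic $s\ge H$ proves the second assertion.

Now let $(x,v)$ be the edge point with coordinate $\tau$. The relevant points of $D_t\triangle D$ have coordinates $\tau'$ with $|X_*(\tau')-X_*(\tau)|\lesssim H$. Thus $\tau'$ lies within $C\sqrt H$ of $\pm\tau$. We take $c=c(\tau)$ to be the maximum of $|h|$ on these two intervals. Then $|v|\le u_+$, so
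$$|vR|\lesssim u_+^2-u_-^2\lesssim c+w.$$
Finally, $\|c\|_2\lesssim\|h\|_2+\sqrt H\,\|h'\|_2\lesssim\Lambda w$ by (B3) and (3). ∎

### B. Nearby orbits

**Lemma 4.** *On the edge,*
$$|\varepsilon_\alpha|\preceq\Lambda^{-3}/T,\qquad|\tau_\alpha-1|\preceq\Lambda^{-3/2},\qquad\|h'\|_2\preceq\Lambda Tw .$$

*Proof.* An edge tracer $(x,v)$ satisfies $\dot\varepsilon=vF$ and $\dot\tau=\gamma+(\partial_v\tau)F$. By (B2), $x_\alpha$ and $v_\alpha$ are bounded. Differentiating in $\alpha$ and using (2) gives
$$\dot\varepsilon_\alpha=vx_\alpha\,\partial_xF+O(\Lambda w),\qquad \dot\tau_\alpha=(\partial_v\tau)x_\alpha\,\partial_xF+O(\sqrt H+|\varepsilon_\alpha|).$$
The coefficients of $\partial_xF$ have bounded time derivatives, because $\dot x_\alpha=v_\alpha$ and $\tau$ is $C^2$. Insert (7) and integrate $\dot A_1$ by parts. With Lemma 3 this yields
$$|\varepsilon_\alpha(t)|\preceq\Lambda Tw+\int_0^t|vR|\,ds\preceq TH,\qquad |\tau_\alpha-1|\preceq T\sqrt H+T^2H. \tag{8}$$
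The first two assertions follow from (3).

For the third, take the $L^2(d\alpha)$ norm of the first inequality in (8), using Minkowski's inequality and Lemma 3(3). By (B2), the measures $d\alpha$ and $d\tau$ are comparable at every time, and $h'=\varepsilon_\alpha/\tau_\alpha$. ∎

The next lemma shows that a sheet differs from its tracer mainly by a slowly varying time lag.

**Lemma 5.** *Every coupled pair satisfies $|z-Z|\lesssim w_0$. Moreover, put $r=|\zeta(Z)|$ and $r_T=(r^2+T^{-2})^{1/2}$. There is a Lipschitz function $\sigma(t)$ such that*
$$q=\sigma V+O\Big(\frac w{Tr_T}\Big),\qquad |\sigma|+T|\dot\sigma|\lesssim\frac w{r_T}. \tag{9}$$

*Proof.* Write $F(x)-F(X)=q\int_0^1\partial_xF(X+\lambda q)\,d\lambda$. Apply (6) along $x$ and (7) along each path $X+\lambda q$. Using $|q|,|\dot q|\le w$ and Lemma 3, we obtain
$$\dot v=-\Phi'(x)+F(X)+\dot A+B,$$
$$|A|\preceq\Lambda w^2,\qquad|B|\preceq w\sqrt H,\qquad\int_0^{t_*}|B|\,dt\preceq TwH .$$
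Put $\tilde z=(x,v-A)$. Its velocity is the free vector field plus $(A,F(X)+B)$. The velocity of $Z$ is the free vector field plus $(0,F(X))$.

The difference $\Delta\varepsilon=\varepsilon(\tilde z)-\varepsilon(Z)$ thus has derivative $O(|A|+|B|+\Lambda w^2)$. Since $TwH\le\Lambda^{-3}w/T$, the initial bound (4) gives $|\Delta\varepsilon|\lesssim w_0/T$.

Put $\Delta\zeta=\zeta(\tilde z)-\zeta(Z)$, and evaluate $\zeta$ and $\Omega$ at $Z$ from now on. The Hölder continuity of $\nabla\zeta$, together with (3), gives
$$\Big|\frac d{dt}\Delta\zeta-i\Omega\,\Delta\zeta\Big|\lesssim|\Delta\varepsilon|+|A|+|B|+\Lambda w^{3/2}\lesssim\frac{w_0}T. \tag{10}$$
Hence $|\Delta\zeta|\lesssim w_0$, and so $|z-Z|\lesssim w_0$.

Define
$$\sigma=\frac{\operatorname{Im}(\bar\zeta\Delta\zeta)}{\Omega r_T^2}.$$
We have $\dot\zeta=i\Omega\zeta+O(\Lambda w)$ and $\Lambda w\le T^{-2}\le r_T/T$. By (10), $\bar\zeta\Delta\zeta$ has derivative $O(r_Tw/T)$. Also $\Omega r_T^2$ has derivative $O(r_T^2/T)$. These facts give the bounds on $\sigma$ and $\dot\sigma$.

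Next, $\operatorname{Re}(\bar\zeta\Delta\zeta)=\Delta\varepsilon-\frac12|\Delta\zeta|^2=O(w/T)$. The identity $r_T^2\Delta\zeta=\zeta\,\bar\zeta\Delta\zeta+T^{-2}\Delta\zeta$ therefore gives
$$\Delta\zeta=\sigma\,i\Omega\zeta+O\big(w/(Tr_T)\big).$$
The abscissa is a $C^{1,1/2}$ function of $\zeta$, and its derivative in the direction $i\Omega\zeta$ is $V$. Since $w^{3/2}\le w/T$, the formula for $q$ follows. ∎

### C. Oscillations of the edge

Let $\mathcal L=-\partial_\tau^2-\frac32U$ on $(0,L)$, with Dirichlet conditions. Differentiating $X_*''=-\Phi'(X_*)$ gives $\mathcal LU=0$. Since $U>0$, it is the ground state, and the eigenvalues are $0=\omega_0^2<\omega_1^2<\cdots$.

Let $\psi_n$ be real orthonormal eigenfunctions. The potential is bounded, so the standard Sturm–Liouville estimates give, for $n\ge1$,
$$\omega_n\asymp n,\qquad|\psi_n|+|\psi_n'|/n\lesssim1 .$$
Define $\hat\psi_n(X_*(\tau))=\psi_n(\tau)$ for $0\le\tau\le L$, and set $\hat\psi_n(x)=0$ for $|x|>x_*$. The accumulated forcing of mode $n$ is
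$$J_n(t)=\int_0^te^{-i\omega_ns}\int\hat\psi_n(x)\,b(s,x)\,dx\,ds .$$

**Lemma 6.** $\displaystyle\ \|h(t)\|_2\preceq w+\Big(\sum_{1\le n\le M}|J_n(t)|^2\Big)^{1/2}.$

*Proof.* The edge point with coordinate $\tau\in[-L,L]$ is $(x,v)=(X_*,U)+O(H)$. At this point
$$\partial_th+(1+O(H))\,h'=vE[f_t-f_*](x)+vb(x).$$

For the first term on the right, $E[f_t-f_*](x)$ is $-2$ times the signed mass of $f_t-f_*$ to the left of $x$. By (2), this mass is
$$\eta\int_{-|\tau|}^{|\tau|}h\,d\tau'+O(H^2)+O\Big(H\,\big|\{\tau':|X_*(\tau')-X_*(\tau)|\le CH\}\big|\Big).$$
The last set has measure $O(H/(|U(\tau)|+\sqrt H))$. After multiplication by $v$, all errors are therefore $O(H^2)$.

For the second term, let $\beta$ be a primitive of $b$ in $x$. Along the edge, $dx/d\tau=v+O(1/T)$ by (2) and (B2). Hence
$$vb(x)-Ub(X_*)=\partial_\tau\big[\beta(x)-\beta(X_*)\big]+O(w/T),$$
and the bracket is $O(wH)$.

Conservation of area shows that the mean of $h$ is $O(H^2)$. Let $\tilde h$ be $h$ minus its mean. Projecting the equation onto functions of mean zero gives
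$$\partial_t\tilde h+\tilde h'=-2\eta U\int_{-|\tau|}^{|\tau|}\tilde h+Ub(X_*)+\mathcal R_1+\partial_\tau\mathcal R_2, \tag{11}$$
since the first two terms on the right are odd. Here $\mathcal R_1$ has mean zero. By (B3) and (3),
$$\|\mathcal R_1\|_2+M\|\mathcal R_2\|_2\lesssim H\|h'\|_2+H^2+\frac wT+MwH\lesssim\frac wT. \tag{12}$$

On $[0,L]$ put
$$h_1(\tau)=\tfrac12\int_{-\tau}^\tau\tilde h,\qquad h_2(\tau)=\tfrac12\big(h(\tau)-h(-\tau)\big).$$
Both vanish at the endpoints, and $\tilde h(\pm\tau)=h_1'\pm h_2$. With superscripts e and o for even and odd parts, (11) becomes
$$\partial_th_1=-h_2+\int_0^\tau\mathcal R_1^{\rm e}+\mathcal R_2^{\rm o},\qquad \partial_th_2=\mathcal Lh_1+Ub(X_*)+\mathcal R_1^{\rm o}+\partial_\tau\mathcal R_2^{\rm e}.$$
Write $(\cdot,\cdot)$ for the inner product of $L^2(0,L)$. The amplitudes $c_n=(h_2,\psi_n)-i\omega_n(h_1,\psi_n)$ satisfy
$$\dot c_n=i\omega_nc_n+\int\hat\psi_nb\,dx+\mathcal E_n,\qquad\sum_{1\le n\le M}|\mathcal E_n|^2\lesssim(w/T)^2 .$$
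The bound on $\mathcal E_n$ follows from (12), Bessel's inequality, and the two inequalities
$$\sum_n\omega_n^2|(a,\psi_n)|^2\le\|a'\|_2^2\quad(a\in H_0^1),\qquad\Big\|\sum_{n\le M}d_n\psi_n'\Big\|_2^2\lesssim M^2\sum|d_n|^2 .$$
We apply the first to $a=\int_0^\tau\mathcal R_1^{\rm e}$. We apply the second, by duality, after integrating $\partial_\tau\mathcal R_2^{\rm e}$ by parts. Integration in time now bounds the $\ell^2$ norm of $(c_n)_{1\le n\le M}$ by $Cw$ plus that of $(J_n)_{1\le n\le M}$.

For the high modes, $\sum\omega_n^2|c_n|^2\le\|h_2'\|_2^2+\|\mathcal Lh_1\|_2^2\lesssim\|h'\|_2^2$. By Lemma 4,
$$\Big(\sum_{n>M}|c_n|^2\Big)^{1/2}\lesssim\frac{\|h'\|_2}M\preceq w .$$

For the zero mode, $\int z\,d\mu_t=0$ and (B1) give $\int z\,(f_t-f_*)\,dz=O(w)$. By (2) this integral equals $2\eta\big(-(h_1,U),\,(h_2,U)\big)+O(H^2)$. Both inner products are therefore $O(w)$.

The lemma follows from
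$$\|\tilde h\|_2^2=2\|h_1'\|_2^2+2\|h_2\|_2^2\lesssim\sum_{n\ge1}|c_n|^2+(h_1,U)^2+(h_2,U)^2.\qquad∎$$

### D. Resonant forcing

The estimate $b=O(w)$ alone would give $J_n=O(Tw)$. The factor $T$ can be removed because a given mode resonates only with thin shells of orbits.

**Lemma 7.** $\displaystyle\ \sum_{1\le n\le M}|J_n(t)|^2\preceq w^2.$

*Proof.* Call a term negligible if its contribution to $(J_n)_{1\le n\le M}$ has $\ell^2$ norm $\preceq w$.

*Step 1: reduction to the time lag.* Decompose
$$b=\varphi*E[\mu_t-\nu_t]+E[\nu_t-f_t]+\big(\varphi*E[\nu_t]-E[\nu_t]\big).$$
We have $\rho[\nu_t]=\rho_*+O(\sqrt H)$ with $\rho_*\in C^{0,1/2}$, and $\varphi$ is even. The last term is therefore $O(w\sqrt H)=O(w/T)$. It is negligible by Bessel's inequality.

Let $\Psi_n(x)=\int_{-\infty}^x\hat\psi_n$, and let $g_1=g/(1+g)$, evaluated at $Z(0)$. The first two terms, integrated against $\hat\psi_n$, give
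$$2\big\langle(\varphi*\Psi_n)(x)-(\varphi*\Psi_n)(X)\big\rangle+2\langle g_1\Psi_n(X)\rangle. \tag{13}$$
The total variation of $\hat\psi_n$ is $O(n)$, and $X$ has bounded density. Hence the first average is $\langle q\hat\psi_n(X)\rangle+O(nw^2)$. The error is negligible because $TM^{3/2}w^2\le w$.

Bessel's inequality, in dual form, and the bounded density of $X$ give, by (9),
$$\sum_n\big|\langle(q-\sigma V)\hat\psi_n(X)\rangle\big|^2\lesssim\langle|q-\sigma V|^2\rangle\lesssim\frac{w^2}{T^2}\langle r_T^{-2}\rangle\preceq\frac{w^2}{T^2}.$$
Thus we may replace $q$ by $\sigma V$.

In the second term of (13) we integrate by parts in time. The boundary terms are $O(w/n)$ and are negligible. It remains to bound
$$I_n=\int_0^te^{-i\omega s}\langle\sigma_nQ(Z)\rangle\,ds,$$
where $\omega=\omega_n$, $Q(x,v)=v\hat\psi_n(x)$ and $\sigma_n=\sigma+g_1/(i\omega)$. By (9), $|\sigma_n|+T|\dot\sigma_n|\lesssim w/r$.

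*Step 2: one period of the free flow.* Put $\lambda=1/T+i\omega$ and
$$G(z)=\int_0^{P(\varepsilon)}e^{-\lambda s}Q(S_sz)\,ds .$$
We claim that on $\{\varepsilon\le\frac12+H\}$,
$$|G|\lesssim\frac r{1+n|\varepsilon-\frac12|},\qquad|\nabla G|\lesssim1+nr. \tag{14}$$

The trivial bound $|G|\lesssim r$ suffices when $|\varepsilon-\frac12|\le1/n$. This covers all points with $\varepsilon\ge\frac12$, because $HM\le1$. At the remaining points, $d:=1-2\varepsilon=u^2-v^2$ is a positive constant along the orbit.

Write $\psi_n=\psi^++\psi^-$, where $\psi^\pm=\frac12(\psi_n\pm\psi_n'/(i\omega))$. These functions are bounded and satisfy $(\psi^\pm)'=\pm i\omega\psi^\pm+O(1/\omega)$. Evaluate them at $X_*^{-1}(x)\in(0,L)$, which changes along the orbit at the rate $v/u\in(-1,1)$. Then
$$\frac d{ds}\big(e^{-\lambda s}\psi^\pm\big)=-i\omega\Big(1\mp\frac vu\Big)e^{-\lambda s}\psi^\pm+O(1).$$
Multiply this equation by
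$$\frac v{1\mp v/u}=\frac{vu(u\pm v)}d .$$
Since $u=\sqrt{v^2+d}$ and $|v|+|\dot v|\lesssim r$, this factor and its time derivative are $O(r/d)$. Integration by parts gives $|G|\lesssim r/(nd)$, which proves the first bound in (14).

For the second bound, $S_s$ has bounded derivative when $s\le P$, and $|\nabla Q|\lesssim1+|v|\,|d\hat\psi_n/dx|$. The integral of $|v|\,|d\hat\psi_n/dx|$ over a period is twice the variation of $\hat\psi_n$ over the range of the orbit, which is $O(nr)$. The term from differentiating $P$ is $O(1)$. Mollifying $\hat\psi_n$ and passing to the limit justifies this calculation at $\pm x_*$, and shows that $G$ is Lipschitz.

*Step 3: small divisors.* As in the method of averaging, define
$$\chi=\int_0^\infty e^{-\lambda s}Q\circ S_s\,ds=\frac G{1-e^{-\lambda P}} .$$
The modulus of the denominator is at least a constant times
$$\Theta(\varepsilon)=T^{-1}+\operatorname{dist}\big(\omega P(\varepsilon),2\pi\mathbb Z\big).$$
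We have $\omega P'\asymp n$. On any energy interval of length at most $1/n$ it follows that
$$\int\frac{d\varepsilon}\Theta\preceq\frac1n,\qquad\int\frac{d\varepsilon}{\Theta^2}\lesssim\frac Tn .$$
By (14),
$$\frac{|\chi|}r\lesssim\frac1{(1+n|\varepsilon-\frac12|)\Theta},\qquad\frac{|\nabla\chi|}r\lesssim\frac Tr+\frac n\Theta+\frac n{(1+n|\varepsilon-\frac12|)\Theta^2}.$$
The area of an energy shell is $P\,d\varepsilon$, and $\nu_t\le1$. Summing over the $O(n)$ energy intervals gives, at every time,
$$\langle|\chi(Z)|/r\rangle\preceq1/n,\qquad\langle|\nabla\chi(Z)|/r\rangle\preceq T+n\lesssim M. \tag{15}$$

*Step 4: integration along the tracers.* The derivative of $\chi$ along the free flow is $\lambda\chi-Q$. The function $\chi$ is Lipschitz and $\nu_t$ is absolutely continuous. Hence, for almost every tracer and time,
$$e^{-i\omega t}Q(Z)=-\frac d{dt}\big(e^{-i\omega t}\chi(Z)\big)+e^{-i\omega t}\Big(\frac\chi T+F\,\partial_v\chi\Big)(Z).$$
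Insert this in $I_n$, integrate by parts, and use (15). We obtain
$$|I_n|\preceq\frac wn+\Lambda TMw^2 .$$
Its $\ell^2$ norm over $1\le n\le M$ is $\preceq w+\Lambda^{5/2}T^{5/2}w^2\lesssim w$, by (3). ∎

## IV. Results

### A. Lifetime of the water-bag

Let $W_1$ be the Wasserstein distance, that is, the largest difference between the averages of a 1-Lipschitz function.

**Theorem.** *There is a constant $p$ such that the following holds for all large $N$. Let*
$$1\le T\le\frac{N^{1/6}}{(\log N)^{2p}},\qquad\delta=(\log N)^p\sqrt{\frac TN}.$$
*Draw $N$ sheets independently from the water-bag $f_*$ and pass to their centre-of-mass frame. With probability at least $1-N^{-10}$, every solution of (1) satisfies, for all $0\le t\le T$,*
$$W_1(\mu_t,f_*)+\sup_x\big|E[\mu_t](x)-E[f_*](x)\big|\le\delta, \tag{16}$$
*and, for every $j=1,\dots,N$,*
$$|\varepsilon(z_j(t))-\varepsilon(z_j(0))|\le T\delta,\qquad|z_j(t)-S_tz_j(0)|\le T^2\delta. \tag{17}$$
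*All these errors tend to zero, since $T^2\delta\le(\log N)^{-5p}$.*

*Proof.* Take initial data as in Lemma 1. At $t=0$, (B1)–(B3) hold strictly, and the quantities in them are continuous in time. Suppose they hold on $[0,t_*]$, with $t_*\le T$.

Lemma 5 gives $|z-Z|\lesssim w/\log N$. Lemma 4 improves (B2) and the second part of (B3) by a factor of at least $\Lambda/(\log N)^C$. Lemmas 6 and 7 give
$$\|h\|_2\preceq w, \tag{18}$$
which improves the first part of (B3) by such a factor. The constant $C$ does not depend on $p$. For $p$ large and then $N$ large, all the assumptions therefore hold strictly on $[0,t_*]$. By continuity they hold on $[0,T]$, and so does (18).

The field error is $\preceq w$ by (5) and (18). Since all supports are bounded,
$$W_1(\mu_t,f_*)\lesssim w+\|\nu_t-f_*\|_{L^1}\preceq w .$$
The field bound gives $|\frac d{dt}\varepsilon(z_j)|\preceq w$. It follows that
$$\Big|\frac d{dt}\zeta(z_j)-i\Omega\big(\varepsilon(z_j(0))\big)\zeta(z_j)\Big|\preceq Tw .$$
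Integration bounds the two quantities in (17) by $Tw$ and $T^2w$, up to fixed powers of $\log N$. For large $p$, these powers are absorbed in $\delta=\Lambda w/\log^2N$. ∎

We can apply the theorem to $T=1,2,4,\dots$ and to the largest allowed $T$. Then, with probability at least $1-N^{-9}$, the left side of (16) is at most
$$(\log N)^p\sqrt{2(1+t)/N}$$
simultaneously for all $t\le N^{1/6}(\log N)^{-2p}$.

### B. Equipartition and divergence of orbits

The specific energy used in [1] is $\frac12v_j^2+N^{-1}\sum_l|x_l-x_j|$. By (16) it equals $\varepsilon(z_j)$ plus a fixed constant, up to $O(\delta)$. By (17) its time average differs from its initial value by $O(T\delta)$.

Let $\Delta(t)$ be the relative root-mean-square deviation of these time averages from the equipartition value, as in [1]. The triangle inequality gives
$$\Delta(t)=\Delta(0)+O(T\delta)\qquad(t\le T).$$
Moreover $\Delta(0)$ is bounded away from zero, because $\varepsilon$ has positive variance under $f_*$. Thus there is no approach to equipartition on this time scale.

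The flow $S_t$ has Lipschitz constant $O(1+t)$. Any two solutions satisfying (17) therefore obey
$$\max_j|z_j(t)-z_j'(t)|\le C(1+t)\max_j|z_j(0)-z_j'(0)|+2T^2\delta .$$
Apart from a vanishing error, they separate at most linearly, as in an integrable system.

## V. Conclusions and discussions

For the exact sheet dynamics and typical water-bag initial data, we have proved the following.

1. The water-bag survives for at least $N^{1/6}/(\log N)^C$ crossing times. This replaces the time $\log N$ supplied by [7], and proves the quasi-equilibrium property observed in [1] for the stationary water-bag.
2. The macroscopic deviation is at most $\sqrt{(1+t)/N}$, up to logarithms. At bounded times the power of $N$ is optimal, since the initial sampling error is already at least of order $N^{-1/2}$.
3. All $N$ individual energies are approximate integrals of motion, and all $N$ orbits follow the integrable mean-field flow.

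The exponent $1/6$ comes from the condition $wT^{5/2}\ll1$, with $w\approx\sqrt{T/N}$. The edge displacement is of size $w$ in mean square and its slope is at most about $Tw$. Its maximum is therefore at most about $\sqrt T\,w$, and the proof needs this to stay below $T^{-2}$.

We do not claim that $1/6$ is optimal. The lifetime of order $N$ indicated by simulations and kinetic theory [2–4] remains unproved. The theorem is asymptotic in $N$, and it concerns the exactly stationary water-bag rather than the rectangle that approximates it in [1]. It makes no assertion about infinite-time Lyapunov exponents.
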